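\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Hbar}{\overline{\mathcal H}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sD}{\mathsf D}
\newcommand{\sF}{\mathsf F}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\MD}{\mathrm{MD}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
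\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{intheorem}{Theorem}
\renewcommand{\theintheorem}{\Alph{intheorem}}

\title{Strata of differentials and the double ramification hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blot and Rossi attached two quantum integrable hierarchies to every cohomological field theory, one using twisted double ramification cycles and one using strata of meromorphic differentials. Their relation to the double ramification hierarchy was known for the trivial theory and the Hodge theory. We determine it for every cohomological field theory. The twisted hierarchy is equivalent to the double ramification hierarchy under a local canonical transformation, which is obtained by interpolating the classes of strata of holomorphic differentials. The hierarchy of meromorphic differentials is equivalent to it under a second canonical transformation, and we characterise the theories for which this hierarchy is local. Both equivalences come from an identity in the Chow ring of the moduli space of stable curves.
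\end{abstract}

\section{Introduction}

In this paper we compare three integrable hierarchies attached to a cohomological field theory (CohFT). They are built from the following cycles on $\Mbar_{g,1+n}$:
\[
\DR_g(0,a_1,\dots,a_n),\qquad \DR_g(0,m_1+1,\dots,m_n+1),\qquad [\Hbar_g(-1,m_1,\dots,m_n)],
\]
where $\sum a_i=0$ and $\sum m_i=2g-1$. These are the \emph{double ramification cycle}, the \emph{twisted double ramification cycle}, and the class of a \emph{stratum of meromorphic differentials}.

The first cycle gives the double ramification (DR) hierarchy of Buryak \cite{Bur}, quantised in \cite{BuR}. For a semisimple CohFT it is equivalent to the Dubrovin--Zhang hierarchy \cite{BLS,BSS}, and so it governs the descendant invariants of the theory. The other two cycles give the twisted DR hierarchy and the meromorphic differential (MD) hierarchy of Blot and Rossi \cite{BR}. They proved that both are integrable for every CohFT. This raises the question of which integrable systems they are.

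For the trivial CohFT the question is answered in \cite{BR}. The MD hierarchy is then the KdV hierarchy, and the twisted hierarchy differs from it by a simple change of the dependent variable. Blot, Rossi and Sauvaget \cite{BRS} proved the analogous correspondence for the Hodge CohFT. For a general CohFT the question has remained open.

We answer it for all CohFTs, classically and at the quantum level, with no semisimplicity assumption. We first describe the three hierarchies and the gluing operation used to compare them. The results are stated in Section~\ref{insec:results}.

\subsection{The three hierarchies}

Integrating the three cycles against a CohFT, Hodge classes and a power of $\psi_0$ gives three families of Hamiltonians
\[
G^{\DR}_{\alpha,d},\qquad G^{\tw}_{\alpha,d},\qquad G^{\MD}_{\alpha,d}
\]
(Definition~\ref{def:ham}). They are functions of a formal Laurent series $u(x)=\sum_m q_mx^m$ with values in the state space, and of parameters $\epsilon$ and $\hbar$. For $\hbar=0$ the $G^{\DR}_{\alpha,d}$ are Buryak's Hamiltonians. For $\hbar\neq0$ we use the bracket of \cite{BR}, which is the top degree part of the bracket of \cite{BuR}. Accordingly $G^{\DR}_{\alpha,d}$ is the top degree part of the quantum DR Hamiltonian.

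The three families look rather different. The first consists of integrals of differential polynomials in $u$. The second also has local densities, but these depend explicitly on $x$ and have a pole at $x=0$. The coefficients of the third are in general only piecewise polynomial in the $m_i$, so it has no local densities at all.

\subsection{Gluing along several nodes}

Suppose a curve carries a differential with a zero of order $b-1$, and a second curve carries one with a pole of order $b+1$. We can glue them at these points. Summing over all ways to make one or more such nodes, each with weight $b$, defines a product of collections of Chow classes. Its commutator is a Lie bracket (Section~\ref{sec:lie}). Sums of this shape are familiar from symplectic field theory \cite{EGH} and from the formulas for $\psi$-classes on double ramification cycles \cite{BSSZ,CSS}.

The classes of all strata of \emph{holomorphic} differentials form one element $\sF$ of the resulting Lie algebra $\fg$. The three cycles above form elements $\sD$, $\sT$ and $\sH$ of a $\fg$-module. We call a collection of classes \emph{polar} if it vanishes whenever all $m_i\geq0$. We call it \emph{polynomial} if it depends polynomially on the $m_i$, with a suitable bound on the degree. Lagrange interpolation writes every element of $\fg$ uniquely as a polar element plus a polynomial one.

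\subsection{The comparison theorems}\label{insec:results}

The main result is an identity of cycles.

\begin{intheorem}[Theorem~\ref{thm:cycles}]\label{in:cycles}
There is a unique factorisation $e^{-\sF}=e^{\sS}e^{\sK}$ with $\sS\in\fg$ polar and $\sK\in\fg$ polynomial. In the Chow rings of the spaces $\Mbar_{g,1+n}$ we have
\[
e^{\ad\sK}\,\sT=\sD=e^{-\ad\sS}\,\sH .
\]
\end{intheorem}

The reason is as follows. The star graph formula for the twisted double ramification cycle says that $\sT=e^{\ad\sF}\sH$, so the two outer terms agree. The left one is polynomial and has the same leading term as $\sD$. The right one is polar, because a differential cannot have a simple pole as its only pole. Only one collection has both properties.

Integrating against a CohFT gives the comparison of the hierarchies.

\begin{intheorem}[Theorem~\ref{thm:hier}]\label{in:hier}
For every CohFT with unit there are functionals $\mathcal K$ and $\mathcal S$, determined by its integrals over strata of holomorphic differentials, such that for all $\alpha,d$
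\[
\exp\{\mathcal K,\cdot\}\,G^{\tw}_{\alpha,d}=G^{\DR}_{\alpha,d},\qquad
G^{\MD}_{\alpha,d}=\exp\{\mathcal S,\cdot\}\,G^{\DR}_{\alpha,d}.
\]
We have $\mathcal K=\int x^{-1}\kappa$ for a differential polynomial $\kappa$. In particular, the classical twisted and untwisted DR hierarchies are related by a Miura transformation whose coefficients are polynomials in $x^{-1}$.
\end{intheorem}

Theorem~\ref{thm:hier} also compares the Hamiltonian densities. For semisimple CohFTs it identifies the twisted hierarchy with the Dubrovin--Zhang hierarchy (Corollary~\ref{cor:dz}).

Blot and Rossi observe that the MD Hamiltonians have polynomial coefficients for some CohFTs and not for others. We determine when this happens.

\begin{intheorem}[Theorem~\ref{thm:local}]\label{in:local}
The MD Hamiltonians of a CohFT $c$ have polynomial coefficients if and only if
\[
\int_{\Hbar_g(m_1,\dots,m_n)}\lambda_j\,c_{g,n}=0
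\]
for all $j$ and all holomorphic strata with $n\geq2$. In that case $G^{\MD}_{\alpha,d}=G^{\DR}_{\alpha,d}$, and $G^{\tw}_{\alpha,d}$ is obtained from it by an explicit shift of $u$.
\end{intheorem}

For the trivial and Hodge CohFTs the condition holds for dimension reasons, which gives a new proof of the correspondences of \cite{BR,BRS}. For Witten's $r$-spin class it holds exactly when $r\leq3$. Finally, Theorem~\ref{thm:k} extends the comparison to strata of $k$-differentials for all $k$. There we treat only curves of compact type, and hence only the classical hierarchy.

Several ingredients of the proof have appeared elsewhere. The emptiness of strata with one simple pole was used in \cite[Appendix]{FP} to compute classes of holomorphic strata. The passage from monomials to falling factorials is from \cite{BR}. Our splitting of $\fg$ is a form of the state--field correspondence for vertex algebras \cite{Kac}, and the factorisation of $e^{-\sF}$ is a formal analogue of the Birkhoff factorisation used in soliton theory \cite{SW}.

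\subsection{Overview of the paper}

Section~\ref{sec:background} states the results we take from the literature. Section~\ref{sec:lie} constructs the Lie algebra $\fg$ and studies its polar and polynomial elements. We prove Theorem~\ref{in:cycles} in Section~\ref{sec:cycles}, and Theorems~\ref{in:hier} and~\ref{in:local} in Section~\ref{sec:hier}. Section~\ref{sec:k} is about $k$-differentials.

\section{Background}\label{sec:background}

We work over $\C$, and Chow groups have rational coefficients. For a vector $m$ we write $|m|=\sum_i m_i$, and $m_I$ for the entries with index in $I$. Expressions such as $m+1$ and $m\geq0$ are meant entrywise. For $s\geq0$ we put
\[
m^{\underline s}=\prod_i m_i(m_i-1)\cdots(m_i-s_i+1),\qquad \binom ms=\prod_i\binom{m_i}{s_i}.
\]

\subsection{Double ramification cycles}

Let $a\in\Z^N$ with $|a|=k(2g-2+N)$ for an integer $k$. The double ramification cycle $\DR_g(a)\in\CH^g(\Mbar_{g,N})$ is a virtual class for the condition $\omega_{\log}^{\otimes k}\cong\mathcal O(\sum a_ip_i)$. It is given by Pixton's formula \cite{JPPZ,BHPSS}. It is called untwisted if $k=0$.

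\begin{theorem}[\cite{Pix,Spe}]\label{thm:poly}
For fixed $g$ and $N$, the class $\DR_g(a)$ is a polynomial of degree at most $2g$ in $a_1,\dots,a_N$. One polynomial gives its values for all $k$.
\end{theorem}

On curves of compact type this polynomial is homogeneous of degree $2g$. Indeed, Pixton's formula then reduces to Hain's formula \cite{Hain}, which is a $g$-th power of a quadratic form in $a$.

\subsection{Strata of differentials}

Let $k\geq1$ and $\mu\in\Z^N$ with $|\mu|=k(2g-2)$. We write $\Hbar^k_g(\mu)\subset\Mbar_{g,N}$ for the reduced closure of the locus of smooth curves with $\omega^{\otimes k}\cong\mathcal O(\sum\mu_ip_i)$, and we omit $k$ when $k=1$. If some $\mu_i$ is negative, every component has codimension $g$. If $k=1$ and $\mu\geq0$, every component has codimension $g-1$ \cite{FP,Sch}.

A \emph{star graph} for $\mu$ is a stable graph $\Gamma$ with a central vertex $v_0$ and a set $V_{\mathrm{out}}$ of outlying vertices, together with a positive integer $b_e$ for each edge $e\in E$. Every edge must join $v_0$ to an outlying vertex. Every leg $i$ at an outlying vertex must have $\mu_i\in k\Z_{\geq0}$. We write $\mu_v$ and $b_v$ for the entries at $v$, and $\zeta_\Gamma$ for the gluing map.

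\begin{theorem}[\cite{HS,BHPSS}]\label{thm:star}
If some $\mu_i$ is negative, then
\[
\DR_g(\mu+k)=\sum_{(\Gamma,b)}\frac{k^{|E|-|V_{\mathrm{out}}|}\prod_eb_e}{|\Aut(\Gamma,b)|}\,
\zeta_{\Gamma*}\Big([\Hbar^k_{g(v_0)}(\mu_{v_0},-kb-k)]\otimes\bigotimes_{v\in V_{\mathrm{out}}}[\Hbar_{g(v)}(\mu_v/k,b_v-1)]\Big).
\]
The sum is over the star graphs for which the orders at each vertex have the correct total.
\end{theorem}

This formula was conjectured in \cite[Appendix]{FP} for $k=1$ and in \cite{Sch} for $k>1$. It is stated in this generality in \cite[Section~2]{CSS}.

\subsection{The quantum bracket}\label{sub:bracket}

We follow \cite[Section~2]{BR}. To avoid powers of $i$, our $x$ and $\hbar$ are their $ix$ and $i\hbar$.

Let $V$ be a vector space with a basis $(v_\alpha)$ and a nondegenerate symmetric form $\eta$. We sum over repeated Greek indices. Take variables $q^\alpha_m$ for $m\in\Z$, and put $q_m=q^\alpha_mv_\alpha$. The monomial $\hbar^{g-j}\epsilon^{2j}q^{\alpha_1}_{m_1}\cdots q^{\alpha_n}_{m_n}$, with $0\leq j\leq g$, has \emph{genus} $g$ and \emph{charge} $|m|-2g$. Let $\mathcal W$ be the space spanned by the formal series in which all monomials have the same charge. It has the associative product
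\[
A\star B=A\,\exp\Big(\hbar\sum_{b>0}b\,\eta^{\alpha\beta}\,\overleftarrow{\frac{\partial}{\partial q^\alpha_{b-1}}}\,\overrightarrow{\frac{\partial}{\partial q^\beta_{-b-1}}}\Big)B .
\]
Each coefficient of $A\star B$ is a finite sum, since the genus bounds the number of contractions and the charge of $A$ then fixes the sum of the $b$'s. We set
\[
\{A,B\}=\hbar^{-1}(A\star B-B\star A).
\]
At $\hbar=0$ this is a Poisson bracket. If $A$ has charge $-2$ and no terms of genus $0$, then $\{A,\cdot\}$ preserves the charge and raises the genus. In that case $\exp\{A,\cdot\}$ is an automorphism of $(\mathcal W,\star)$.

Put $u^\alpha=\sum_mq^\alpha_mx^m$ and $u^\alpha_s=\partial_x^su^\alpha$. For $G\in\mathcal W$ we define
\[
\frac{\delta G}{\delta u^\alpha}=\sum_mx^{-m-1}\frac{\partial G}{\partial q^\alpha_m}.
\]
As $u^\alpha$ is linear in $q$, the definition of $\star$ gives
\begin{equation}\label{eq:linear}
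\{u^\alpha,G\}=\eta^{\alpha\beta}\partial_x\frac{\delta G}{\delta u^\beta}.
\end{equation}

A \emph{singular differential polynomial} of degree $D$ is a formal series in the monomials
\[
\hbar^{g-j}\epsilon^{2j}\,x^{-p}\,u^{\alpha_1}_{s_1}\cdots u^{\alpha_n}_{s_n},\qquad p\geq0,\quad p+|s|-2g=D.
\]
It is a \emph{differential polynomial} if only $p=0$ occurs. We write $\int f$ for the coefficient of $x^{-1}$ in $f$, discarding terms without $q$. Thus
\begin{equation}\label{eq:falling}
\int x^{-p}\,u^{\alpha_1}_{s_1}\cdots u^{\alpha_n}_{s_n}=\sum_{|m|=|s|+p-1}m^{\underline s}\;q^{\alpha_1}_{m_1}\cdots q^{\alpha_n}_{m_n}.
\end{equation}

\begin{proposition}[{\cite[Section~2]{BR}}]\label{prop:comm}
Let $f$ and $h$ be singular differential polynomials. The variational derivative of $\int h$ is $\sum_s(-\partial_x)^s\,\partial h/\partial u^\alpha_s$. The bracket $\{f,\int h\}$ is a singular differential polynomial of degree $\deg f+\deg h+1$. It is a sum of constant multiples of the terms
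\[
\hbar^{\ell-1}\frac{\partial^\ell f}{\partial u^{\alpha_1}_{s_1}\cdots\partial u^{\alpha_\ell}_{s_\ell}}\;\partial_x^{|s|+|t|+2\ell-1}\frac{\partial^\ell h}{\partial u^{\beta_1}_{t_1}\cdots\partial u^{\beta_\ell}_{t_\ell}},\qquad\ell\geq1 .
\]
\end{proposition}

\section{The gluing Lie algebra}\label{sec:lie}

\begin{definition}
Let $\fg$ be the space of collections of classes
\[
A_g(m)\in\CH^{g-1}(\Mbar_{g,n}),\qquad g,n\geq1,\quad m\in\Z^n,\quad |m|=2g-2 .
\]
Let $\fm$ be the space of collections of classes
\[
A_g(m)\in\CH^{g}(\Mbar_{g,1+n}),\qquad 2g-1+n>0,\quad m\in\Z^n,\quad |m|=2g-1 ,
\]
where the extra marking is labelled $0$. In both cases we require equivariance under permutations of the markings $1,\dots,n$. We set $A_g(m)=0$ for all other $g$ and $m$.
\end{definition}

\begin{definition}
Let each of $A$ and $B$ lie in $\fg$ or $\fm$, and not both in $\fm$. We define
\begin{equation}\label{eq:circ}
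(A\circ B)_g(m)=\sum_{\substack{\ell\geq1,\ g_1+g_2+\ell-1=g\\ I\sqcup J=\{1,\dots,n\}}}\ \sum_{b\in\Z_{>0}^\ell}\frac{b_1\cdots b_\ell}{\ell!}\,
\zeta_*\big(A_{g_1}(m_I,b-1)\otimes B_{g_2}(m_J,-b-1)\big),
\end{equation}
where $\zeta$ glues the last $\ell$ markings of the two curves in order. We put $[A,B]=A\circ B-B\circ A$.
\end{definition}

The sum is finite, because $|b|$ is determined by $g_1$, $\ell$ and $m_I$. Counting codimensions and total orders shows that $A\circ B$ lies in $\fg$ if both factors do, and in $\fm$ otherwise.

\begin{lemma}\label{lem:jacobi}
The bracket makes $\fg$ a Lie algebra and $\fm$ a $\fg$-module.
\end{lemma}

\begin{proof}
Take $A,B,C$, at most one of which lies in $\fm$. Let $E$ be a set of at least two of the pairs $AB$, $AC$, $BC$. Let $\Sigma_E$ be the sum over all ways to glue the three factors with $\ell_{XY}\geq1$ nodes for each $XY\in E$, and with no other nodes. Each node has a label $b>0$, with order $b-1$ on the earlier factor and $-b-1$ on the later one. The weight is $\prod b/\prod_E\ell_{XY}!$.

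In an iterated product, we distribute the nodes of the outer product over the two inner factors. The resulting binomial coefficients give exactly these weights, so
\begin{align*}
(A\circ B)\circ C&=\Sigma_{AB,AC}+\Sigma_{AB,BC}+\Sigma_{AB,AC,BC},\\
A\circ(B\circ C)&=\Sigma_{AC,BC}+\Sigma_{AB,BC}+\Sigma_{AB,AC,BC}.
\end{align*}
The associator is therefore $\Sigma_{AB,AC}-\Sigma_{AC,BC}$. The first term is symmetric in $B,C$ and the second is symmetric in $A,B$. So the alternating sum of the associator over the orderings of $A,B,C$ vanishes. This is the Jacobi identity.
\end{proof}

The bracket of elements supported in genus $\geq g_1$ and $\geq g_2$ is supported in genus $\geq g_1+g_2$. All elements of $\fg$ are supported in genus $\geq1$. Hence the Baker--Campbell--Hausdorff series converges genus by genus. It defines a group of symbols $e^A$ with $A\in\fg$, and $e^A\mapsto e^{\ad A}$ is an action of this group on $\fm$.

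\subsection{Polar and polynomial elements}

We say that a function on $\{m\in\Z^n:|m|=N\}$ has \emph{degree at most $D$} if it is the restriction of a polynomial of degree at most $D$. For $D<0$ this means that the function is zero.

\begin{definition}
An element $A$ of $\fg$ or $\fm$ is \emph{polar} if $A_g(m)=0$ for all $m\geq0$. An element of $\fg$ is \emph{polynomial} if $m\mapsto A_g(m)$ has degree at most $2g-2$ for all $g$ and $n$. An element of $\fm$ is \emph{polynomial} if these functions have degree at most $2g$, and it is \emph{of lower order} if they have degree at most $2g-1$.
\end{definition}

\begin{lemma}\label{lem:interp}
Let $N\geq0$ and $n\geq1$. A function $f$ of degree at most $N$ on $\{m\in\Z^n:|m|=N\}$ satisfies
\[
f(m)=\sum_{s\geq0,\ |s|=N}f(s)\binom ms .
\]
The values $f(s)$ in this sum can be prescribed freely. Consequently:
\begin{enumerate}
\item every element of $\fg$ is uniquely the sum of a polar and a polynomial element, and this splitting is made separately in each genus;
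\item an element of $\fm$ that is polar and of lower order is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s,s'\geq0$ with $|s|=|s'|=N$ we have $\binom{s'}s=\delta_{s,s'}$. So the functions $\binom ms$ are linearly independent. There are $\binom{N+n-1}{n-1}$ of them, which is the dimension of the space of polynomials of degree at most $N$ in $n-1$ variables. Hence they form a basis, dual to evaluation at the points $s$. Now take $N=2g-2$ for (1), and $N=2g-1$ for (2). In genus $0$, statement (2) holds by definition.
\end{proof}

\begin{lemma}\label{lem:polar}
If $A$ and $B$ are polar, then $[A,B]$ is polar.
\end{lemma}

\begin{proof}
If $m\geq0$ then $(m_I,b-1)\geq0$, so the first factor vanishes in every term of \eqref{eq:circ}. The same applies to $B\circ A$.
\end{proof}

The products $A\circ B$ and $B\circ A$ of polynomial elements are in general only piecewise polynomial, but their difference is polynomial. Summation lemmas of this kind are also used in \cite{BuR,BR}.

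\begin{lemma}\label{lem:lower}
If $A\in\fg$ and $B\in\fm$ are polynomial, then $[A,B]$ is of lower order.
\end{lemma}

\begin{proof}
Fix $\ell,g_1,g_2,I,J$, with $A$ on the curve of genus $g_1$ and markings $I$. By assumption,
\[
\zeta_*\big(A_{g_1}(m_I,b-1)\otimes B_{g_2}(m_J,-b-1)\big)
\]
is given by a polynomial $P(m,b)$ of degree at most $2g_1+2g_2-2$ whenever $|b|=N$, where
\[
N=2g_1-2+\ell-|m_I| .
\]
Replace $b$ by $-b$ in the terms of $B\circ A$. The contribution to $[A,B]_g(m)$ becomes
\[
\frac1{\ell!}\Big(\sum_{b>0,\ |b|=N}-\ (-1)^\ell\sum_{b<0,\ |b|=N}\Big)\,b_1\cdots b_\ell\,P(m,b).
\]

Consider a monomial $b_1^{j_1}\cdots b_\ell^{j_\ell}$ with all $j_i\geq1$. The rational function $\phi_i(t)=(t\partial_t)^{j_i}(1-t)^{-1}$ has the expansion $\sum_{b>0}b^{j_i}t^b$ at $0$ and the expansion $-\sum_{b<0}b^{j_i}t^b$ at $\infty$. By the residue theorem, for every $N\in\Z$,
\[
\Big(\sum_{b>0,\ |b|=N}-\ (-1)^\ell\sum_{b<0,\ |b|=N}\Big)\,b_1^{j_1}\cdots b_\ell^{j_\ell}
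=-\Res_{t=1}\ \phi_1(t)\cdots\phi_\ell(t)\,t^{-N-1}dt .
\]
The pole at $t=1$ has order $|j|+\ell$, so this is a polynomial in $N$ of degree at most $|j|+\ell-1$. As $N$ is an affine function of $m$, the contribution is a polynomial in $m$ of degree at most
\[
(2g_1+2g_2-2)+\ell+(\ell-1)=2g-1 .\qedhere
\]
\end{proof}

\section{The comparison of the cycles}\label{sec:cycles}

We first name the four collections of classes that appear in the theorem.

\begin{definition}\label{def:classes}
Define $\sF\in\fg$ by $\sF_g(m)=[\Hbar_g(m)]$ if $m\geq0$, and $\sF_g(m)=0$ otherwise. Define $\sH,\sT\in\fm$ by
\[
\sH_g(m)=[\Hbar_g(-1,m)],\qquad \sT_g(m)=\DR_g(0,m+1).
\]
The untwisted cycle $\DR_g(0,a)$ is a polynomial function on $\{a\in\Z^n:|a|=0\}$. Write its homogeneous part of degree $2g$ as $\sum_{|s|=2g}\Theta_{g,s}\,a^s$, and define $\sD\in\fm$ by
\[
\sD_g(m)=\sum_{|s|=2g}\Theta_{g,s}\,m^{\underline s}.
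\]
\end{definition}

The classes $\Theta_{g,s}$ are not unique, because of the relation $|a|=0$. Lemma~\ref{lem:D} shows that $\sD$ does not depend on their choice.

\begin{theorem}\label{thm:cycles}
There are unique $\sS,\sK\in\fg$, with $\sS$ polar and $\sK$ polynomial, such that $e^{-\sF}=e^{\sS}e^{\sK}$. They satisfy
\[
e^{\ad\sK}\,\sT=\sD=e^{-\ad\sS}\,\sH .
\]
\end{theorem}

\begin{example}\label{ex:g1}
In genus $1$ the only holomorphic stratum is $\Mbar_{1,n}$ itself, so $\sK_1(m)=-1$ for all $m$. Let $\Delta_{ij}$ be the sum of the boundary divisors on which $p_i$ and $p_j$ lie on the rational tail. The first equality of the theorem reads
\[
\DR_1(0,m+1)-\sum_{j=1}^nm_j\Delta_{0j}=\sD_1(m).
\]
We can check this for $n=2$, where $m_1+m_2=1$. Pixton's formula gives
\begin{align*}
\DR_1(0,a,-a)&=a^2(\lambda_1+\Delta_{12})-\lambda_1,\\
\DR_1(0,m_1+1,m_2+1)&=m_1(m_1-1)(\lambda_1+\Delta_{12})+m_1\Delta_{01}+m_2\Delta_{02}.
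\end{align*}
\end{example}

\begin{example}
In genus $2$ one bracket contributes to the factorisation. For $s\geq0$ with $|s|=2$ we find
\[
\sK_2(s)=-[\Hbar_2(s)]-\frac12\sum_{I\subset\{i\,:\,s_i=0\}}\delta_{1,I},
\]
where $\delta_{1,I}$ is the divisor of curves with two components of genus $1$, one of which has markings $I$. The other values of $\sK_2$ follow from Lemma~\ref{lem:interp}.
\end{example}

In Section~\ref{sub:star} we write the star graph formula as a conjugation. In Section~\ref{sub:D} we characterise $\sD$ by its leading term and its zeros. We combine the two in Section~\ref{sub:proof}.

\subsection{Star graphs as a conjugation}\label{sub:star}

\begin{lemma}\label{lem:star}
We have $\sT=e^{\ad\sF}\sH$.
\end{lemma}

\begin{proof}
In \eqref{eq:circ} the second factor has negative order at each new node, and $\sF$ vanishes on vectors with a negative entry. Hence $A\circ\sF=0$ for all $A$, and
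\[
(\ad\sF)^p\,\sH=\sF\circ(\sF\circ\cdots(\sF\circ\sH)\cdots).
\]
For the same reason, each copy of $\sF$ in this expression is glued only to $\sH$.

So $(\ad\sF)^p\sH/p!$ is a sum over star graphs for $\mu=(-1,m)$ and $k=1$ with $p$ outlying vertices. The outlying vertices are ordered, and so are the $\ell_v$ edges at each outlying vertex $v$. The weight is $\prod_eb_e/(p!\prod_v\ell_v!)$. A star graph $(\Gamma,b)$ has $p!\prod_v\ell_v!/|\Aut(\Gamma,b)|$ such orderings up to isomorphism. Summing over $p$ gives the right-hand side of Theorem~\ref{thm:star}.
\end{proof}

\subsection{The untwisted cycle}\label{sub:D}

\begin{lemma}\label{lem:D}
The element $\sT$ is polynomial, and $\sD$ is the unique polar element of $\fm$ such that $\sT-\sD$ is of lower order.
\end{lemma}

\begin{proof}
The first claim follows from Theorem~\ref{thm:poly}. Suppose that $m\geq0$, $|m|=2g-1$ and $|s|=2g$. Then $m_i<s_i$ for some $i$, so $m^{\underline s}=0$. Hence $\sD$ is polar.

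By Theorem~\ref{thm:poly}, a single polynomial $\DR_g(0,a)$ in $n$ variables gives both the twisted and the untwisted cycles. Its part of degree $2g$ is therefore $\sum_s\Theta_{g,s}a^s+|a|\,Q(a)$, with $Q$ homogeneous of degree $2g-1$. It follows that
\[
\DR_g(0,m+1)-\sum_s\Theta_{g,s}\,m^{\underline s}-|m|\,Q(m)
\]
has degree at most $2g-1$. On our hyperplane $|m|$ is constant, so $\sT-\sD$ is of lower order. Uniqueness follows from Lemma~\ref{lem:interp}. It also shows that $\sD$ is equivariant and independent of choices.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cycles}}\label{sub:proof}

The equation $e^{-\sF}=e^{\sS}e^{\sK}$ means that
\[
\sS+\sK=-\sF-\tfrac12[\sS,\sK]-\cdots,
\]
where the dots stand for the higher terms of the Baker--Campbell--Hausdorff series. The genus $g$ part of the right-hand side involves $\sS$ and $\sK$ only in genus less than $g$. By induction on $g$ and Lemma~\ref{lem:interp}(1), there is exactly one solution with $\sS$ polar and $\sK$ polynomial.

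Put $\mathsf Q=e^{\ad\sK}\sT$. The elements $\sK$ and $\sT$ are polynomial, so Lemma~\ref{lem:lower} shows that $(\ad\sK)^p\sT$ is of lower order for every $p\geq1$. Hence $\sT-\mathsf Q$ is of lower order.

On the other hand, the factorisation and Lemma~\ref{lem:star} give
\[
\mathsf Q=e^{-\ad\sS}e^{-\ad\sF}\,\sT=e^{-\ad\sS}\,\sH .
\]
For $m\geq0$ the stratum $\Hbar_g(-1,m)$ is empty, by the residue theorem. So $\sH$ is polar. As $\sS$ is polar too, Lemma~\ref{lem:polar} shows that $\mathsf Q$ is polar. By Lemma~\ref{lem:D} we conclude that $\mathsf Q=\sD$. \qed

\section{The comparison of the hierarchies}\label{sec:hier}

Fix a CohFT $c_{g,n}:V^{\otimes n}\to H^*(\Mbar_{g,n},\C)$ with metric $\eta$ and unit $\one$. Put
\[
\Omega_{g,n}=\sum_{j=0}^g\hbar^{g-j}(-\epsilon^2)^j\lambda_j\,c_{g,n}.
\]

\begin{definition}\label{def:ham}
For $A\in\fg$, $B\in\fm$ and $d\geq0$ we define elements of $\mathcal W$ by
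\begin{align*}
\langle A\rangle&=\sum_{g,n,m}\frac1{n!}\int_{\Mbar_{g,n}}A_g(m)\;\Omega_{g,n}(q_{m_1}\otimes\cdots\otimes q_{m_n}),\\
\langle B\rangle_{\alpha,d}&=\sum_{g,n,m}\frac1{n!}\int_{\Mbar_{g,1+n}}B_g(m)\,\psi_0^d\;\Omega_{g,1+n}(v_\alpha\otimes q_{m_1}\otimes\cdots\otimes q_{m_n}).
\end{align*}
The Hamiltonians of the three hierarchies are
\[
G^{\DR}_{\alpha,d}=\langle\sD\rangle_{\alpha,d},\qquad G^{\tw}_{\alpha,d}=\langle\sT\rangle_{\alpha,d},\qquad G^{\MD}_{\alpha,d}=\langle\sH\rangle_{\alpha,d}.
\]
In each case the densities are $H_{\alpha,d-1}=\delta G_{\alpha,d}/\delta u^{\one}$, the variational derivatives in the direction of the unit.
\end{definition}

Blot and Rossi start from the densities. The string equation gives $\int H_{\alpha,d}=G_{\alpha,d}$, so the two definitions agree. By \eqref{eq:falling}, the Hamiltonian $G^{\tw}_{\alpha,d}$ is the integral of a singular differential polynomial of degree $0$. Likewise $G^{\DR}_{\alpha,d}$ is the integral of the differential polynomial in which $\Theta_{g,s}$ is paired with $u_{s_1}\cdots u_{s_n}$. This is the top degree part of the Hamiltonian of \cite{BuR}. At $\hbar=0$ it is the whole Hamiltonian of \cite{Bur}, because $\lambda_g\DR_g$ is homogeneous.

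We write
\[
\mathcal F=\langle\sF\rangle,\qquad\mathcal K=\langle\sK\rangle,\qquad\mathcal S=\langle\sS\rangle,\qquad U=\exp\{\mathcal K,\cdot\}.
\]

\begin{theorem}\label{thm:hier}
The following hold for every CohFT with unit, and for all $\alpha$ and $d\geq0$.
\begin{enumerate}
\item We have $U(G^{\tw}_{\alpha,d})=G^{\DR}_{\alpha,d}$ and $G^{\MD}_{\alpha,d}=\exp\{\mathcal S,\cdot\}\,G^{\DR}_{\alpha,d}$. The series $\mathcal K$ and $\mathcal S$ are determined by $\mathcal F$ and $\eta$.
\item We have $\mathcal K=\int x^{-1}\kappa$ for a differential polynomial $\kappa$ of degree $-2$. The automorphism $U$ preserves singular differential polynomials, and
\[
U(u^\alpha)=u^\alpha+\eta^{\alpha\beta}\partial_x\Phi_\beta ,
\]
where the $\Phi_\beta$ are singular differential polynomials of degree $-1$. At $\hbar=0$, the Miura transformation $w^\alpha=U(u^\alpha)$ preserves the Poisson bracket and takes the flows of the DR hierarchy to those of the twisted DR hierarchy.
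\item The densities satisfy $U(H^{\tw}_{\alpha,d-1})=H^{\DR}_{\alpha,d-1}+\{\Phi_{\one},G^{\DR}_{\alpha,d}\}$.
\end{enumerate}
\end{theorem}

For a semisimple CohFT, the classical DR hierarchy and the Dubrovin--Zhang hierarchy are related by a Miura transformation \cite{BLS,BSS}. Composing it with the one above gives the following.

\begin{corollary}\label{cor:dz}
The classical twisted DR hierarchy of a semisimple CohFT is related to its Dubrovin--Zhang hierarchy by a Miura transformation whose coefficients are polynomials in $x^{-1}$.
\end{corollary}

\begin{example}
Put $\gamma(u)=\sum_{n\geq1}\frac1{n!}\int_{\Mbar_{1,n}}\Omega_{1,n}(u^{\otimes n})$. By Example~\ref{ex:g1}, the genus $1$ part of $\kappa$ is $-\gamma$. So, up to terms of genus at least $2$,
\[
U(u^\alpha)=u^\alpha+\eta^{\alpha\beta}\,\partial_x\Big(\frac1x\frac{\partial\gamma}{\partial u^\beta}\Big).
\]
\end{example}

\subsection{Proof of Theorem~\ref{thm:hier}}

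\begin{lemma}\label{lem:hom}
For $A,A'\in\fg$ and $B\in\fm$ we have
\[
\langle[A,A']\rangle=\{\langle A\rangle,\langle A'\rangle\},\qquad\langle[A,B]\rangle_{\alpha,d}=\{\langle A\rangle,\langle B\rangle_{\alpha,d}\}.
\]
\end{lemma}

\begin{proof}
Let $\zeta$ glue two curves along $\ell$ nodes. The total Chern class of the Hodge bundle pulls back to the product of those of the two factors, and $g=g_1+g_2+\ell-1$. By the gluing axioms, $\zeta^*\Omega_g$ is thus $\hbar^{\ell-1}\Omega_{g_1}\otimes\Omega_{g_2}$, contracted with $\eta^{-1}$ at each node. Also $\zeta^*\psi_0=\psi_0$. By the projection formula, the terms of \eqref{eq:circ} with $\ell$ nodes integrate to $\hbar^{-1}$ times the terms of the $\star$-product with $\ell$ contractions. The term without contractions cancels in the commutator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hier}]
The equalities in (1) follow from Theorem~\ref{thm:cycles} and Lemma~\ref{lem:hom}. The map $\langle\cdot\rangle$ respects brackets and commutes with interpolation in $m$. So the recursion of Section~\ref{sub:proof} computes $\mathcal K$ and $\mathcal S$ from $\mathcal F$.

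For (2), put $u_s=u^\alpha_sv_\alpha$. By Lemma~\ref{lem:interp} and \eqref{eq:falling} we have $\mathcal K=\int x^{-1}\kappa$ with
\[
\kappa=\sum_{g,n\geq1}\frac1{n!}\sum_{s\geq0,\ |s|=2g-2}\ \int_{\Mbar_{g,n}}\sK_g(s)\;\Omega_{g,n}\Big(\frac{u_{s_1}}{s_1!}\otimes\cdots\otimes\frac{u_{s_n}}{s_n!}\Big).
\]
As $x^{-1}\kappa$ has degree $-1$, Proposition~\ref{prop:comm} shows that $\{\mathcal K,\cdot\}$ preserves the singular differential polynomials of each degree. It commutes with $\partial_x$. By \eqref{eq:linear}, the formula for $U(u^\alpha)$ therefore holds with
\[
\Phi_\beta=-\sum_{p\geq0}\frac1{(p+1)!}\{\mathcal K,\cdot\}^p\,\frac{\delta\mathcal K}{\delta u^\beta}.
\]
At $\hbar=0$ the operator $\{\mathcal K,\cdot\}$ is a derivation of the commutative product and of the Poisson bracket. So $U$ is the substitution $u\mapsto w=U(u)$, and it preserves the bracket. The identity $\{U(u^\beta),G^{\DR}_{\alpha,d}\}=U(\{u^\beta,G^{\tw}_{\alpha,d}\})$ says that $w$ follows the twisted flow when $u$ follows the untwisted one.

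For (3), equation \eqref{eq:linear} gives $\partial_xH_{\alpha,d-1}=\{\eta(\one,u),G_{\alpha,d}\}$ in each hierarchy. Applying $U$ to this identity for the twisted hierarchy gives
\[
\partial_xU(H^{\tw}_{\alpha,d-1})=\{\eta(\one,u)+\partial_x\Phi_{\one},\,G^{\DR}_{\alpha,d}\}
=\partial_x\big(H^{\DR}_{\alpha,d-1}+\{\Phi_{\one},G^{\DR}_{\alpha,d}\}\big).
\]
So the two sides of (3) differ by a singular differential polynomial of degree $0$ that is killed by $\partial_x$. It involves neither $u$ nor $x$, and hence has genus $0$. In genus $0$ the two sides agree, since $\sT_0=\sD_0$.
\end{proof}

\subsection{Locality of the meromorphic differential hierarchy}

\begin{theorem}\label{thm:local}
The following are equivalent.
\begin{enumerate}
\item The series $\mathcal F$ is linear in $q$.
\item We have $G^{\MD}_{\alpha,d}=G^{\DR}_{\alpha,d}$ for all $\alpha,d$.
\item For all $g$ and $n$, the integrals defining $G^{\MD}_{\one,0}$ are polynomial functions of $m$.
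\end{enumerate}
If these hold, write $\mathcal F=\sum_{g\geq1}\eta(f_g,q_{2g-2})$. Then
\[
G^{\tw}_{\alpha,d}(u)=G^{\DR}_{\alpha,d}\Big(u+\sum_{g\geq1}(2g-1)f_g\,x^{-2g}\Big).
\]
The same statements hold for the classical hierarchies, with $\mathcal F$ replaced by $\mathcal F|_{\hbar=0}$.
\end{theorem}

\begin{proof}
Write $\mathcal F=\mathcal F_{\mathrm{lin}}+\mathcal F'$, where $\mathcal F_{\mathrm{lin}}=\sum_g\eta(f_g,q_{2g-2})$ is the linear part. Both summands involve only $q_m$ with $m\geq0$, so they commute. Lemmas~\ref{lem:star} and~\ref{lem:hom} give
\begin{equation}\label{eq:shift}
\exp\{\mathcal F',\cdot\}\,G^{\MD}_{\alpha,d}=\exp\{-\mathcal F_{\mathrm{lin}},\cdot\}\,G^{\tw}_{\alpha,d}.
\end{equation}
The operator on the right is the substitution $q_{-2g}\mapsto q_{-2g}-(2g-1)f_g$. It changes the genus $g$ coefficients of $G^{\tw}_{\alpha,d}$ by specialisations of coefficients of smaller genus. By Lemma~\ref{lem:D}, the right-hand side of \eqref{eq:shift} thus differs from $G^{\DR}_{\alpha,d}$ by a series whose genus $g$ coefficients have degree at most $2g-1$ in $m$.

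Assume (1). Then this difference is $G^{\MD}_{\alpha,d}-G^{\DR}_{\alpha,d}$. Its coefficients vanish for $m\geq0$, so it is zero by Lemma~\ref{lem:interp}. This proves (2), and the formula for $G^{\tw}_{\alpha,d}$ follows from \eqref{eq:shift}. Clearly (2) implies (3).

Assume (3), and suppose that $\mathcal F'\neq0$. Let $\mathcal F'_g$ be its nonzero part of smallest genus. By the unit axiom, the genus $0$ part of $G^{\MD}_{\one,0}$ is $\sum_{m\geq0}\eta(q_m,q_{-m-1})$. So the genus $g$ part of $\exp\{\mathcal F',\cdot\}G^{\MD}_{\one,0}-G^{\MD}_{\one,0}$ is
\[
\partial\mathcal F'_g,\qquad\text{where }\ \partial=\sum_{b>0}b\,q^\beta_b\frac{\partial}{\partial q^\beta_{b-1}} .
\]
By (3) and \eqref{eq:shift}, the coefficients of $\partial\mathcal F'_g$ are polynomial functions on the sets $\{m\in\Z^n:|m|=2g-1\}$. They vanish for $n=1$, and for $n\geq2$ they are supported on the finite set where $m\geq0$. Hence they all vanish. But in the variables $u_s=s!\,q_s$ the derivation $\partial$ is the total derivative $u_s\mapsto u_{s+1}$, which kills only constants. This contradiction proves (1).

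The whole argument remains valid after setting $\hbar=0$.
\end{proof}

\begin{example}
A holomorphic stratum in $\Mbar_{g,n}$ has dimension $2g-2+n$, which is at least $2g$ when $n\geq2$. For the trivial CohFT and the Hodge CohFT, the class $\Omega_{g,n}$ has complex degree at most $2g-1$ when $g\geq1$, because $\lambda_g^2=0$. So $\mathcal F$ is linear, and we recover the correspondences of \cite{BR,BRS}. For the trivial CohFT we have $\mathcal F=-\epsilon^2q_0/24$.
\end{example}

\begin{example}
Witten's $r$-spin class $W_{g,n}(\alpha_1,\dots,\alpha_n)$, with $0\leq\alpha_i\leq r-2$, has complex degree $\big((r-2)(g-1)+\sum\alpha_i\big)/r$. For $r\leq3$, $g\geq1$ and $n\geq2$ this is less than $g-2+n$. So $\mathcal F$ is linear, and the MD and DR hierarchies are equal.

For $r\geq4$ we use $\int_{\Mbar_{0,4}}W_{0,4}=\frac1r\min_i\{\alpha_i,\,r-1-\alpha_i\}$ when $\sum\alpha_i=2r-2$; see \cite{PPZ}. This gives
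\[
\int_{\Mbar_{1,2}}\lambda_1W_{1,2}(2,r-2)=\frac1{24}\sum_{\beta=0}^{r-2}\int_{\Mbar_{0,4}}W_{0,4}(2,r-2,\beta,r-2-\beta)=\frac{r-3}{24r}\neq0 .
\]
So the MD hierarchy is not local, even classically.
\end{example}

\section{The comparison for $k$-differentials}\label{sec:k}

Fix $k\geq1$. In this section we restrict all classes to curves of compact type, so only the terms with $\ell=1$ survive in \eqref{eq:circ}. We let the $m_i$ and $b$ range over $\frac1k\Z$. The polynomial elements $\sK$, $\sT$ and $\sD$ extend to these values of $m$. We set
\[
\sH^{(k)}_g(m)=k^{-2g}\,[\Hbar^k_g(-k,km)].
\]
We also set $\sF^{(k)}_g(m)=k^{-2g}\sF_g(m)$ if $m$ is integral, and $\sF^{(k)}_g(m)=0$ otherwise.

\begin{theorem}\label{thm:k}
On curves of compact type we have $\sH^{(k)}=e^{-\ad\sF^{(k)}}e^{-\ad\sK}\,\sD$.
\end{theorem}

\begin{proof}
For $A\in\fg$ and $B\in\fm$ the bracket is now
\[
[A,B]_g(m)=\sum_{g_1+g_2=g,\ I\sqcup J}b\;\zeta_*\big(A_{g_1}(m_I,b-1)\otimes B_{g_2}(m_J,-b-1)\big),\qquad b=2g_1-1-|m_I| .
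\]
For polynomial $A$ and $B$ this is a polynomial in $m$ that does not depend on $k$. So the identity $\sT=e^{-\ad\sK}\sD$ of Theorem~\ref{thm:cycles} remains true for fractional $m$.

By homogeneity we have $\sT_g(m)=k^{-2g}\DR_g(0,km+k)$. We apply Theorem~\ref{thm:star} with $\mu=(-k,km)$. Only trees contribute, and for a tree we have $|E|=|V_{\mathrm{out}}|$ and $g=\sum_vg(v)$. The proof of Lemma~\ref{lem:star} then gives $\sT=e^{\ad\sF^{(k)}}\sH^{(k)}$, and the theorem follows.
\end{proof}

The class $\lambda_g$ vanishes on the complement of the compact type locus, so $\langle\sH^{(k)}\rangle_{\alpha,d}$ is defined at $\hbar=0$. We give the variables $q_m$, $m\in\frac1k\Z$, the Poisson bracket $\{q^\alpha_{b-1},q^\beta_{-b-1}\}=b\,\eta^{\alpha\beta}$, and Lemma~\ref{lem:hom} holds with the same proof. Thus, for every CohFT, the strata of $k$-differentials define a classical hierarchy that is canonically equivalent to the DR hierarchy on Puiseux series $u=\sum_{m\in\frac1k\Z}q_mx^m$.

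\begin{thebibliography}{BHPSS23}

\bibitem[BHPSS23]{BHPSS} Y.~Bae, D.~Holmes, R.~Pandharipande, J.~Schmitt and R.~Schwarz. Pixton's formula and Abel--Jacobi theory on the Picard stack. \emph{Acta Math.} 230, 2023.

\bibitem[BLS24]{BLS} X.~Blot, D.~Lewa\'nski and S.~Shadrin. On the strong DR/DZ equivalence conjecture. Preprint, 2024.

\bibitem[BR24]{BR} X.~Blot and P.~Rossi. Meromorphic differentials, twisted DR cycles and quantum integrable hierarchies. arXiv:2408.13806.

\bibitem[BRS25]{BRS} X.~Blot, P.~Rossi and A.~Sauvaget. Meromorphic differentials and twisted DR hierarchies for the Hodge CohFT. arXiv:2508.09899.

\bibitem[BSS25]{BSS} X.~Blot, A.~Sauvaget and S.~Shadrin. The master relation for polynomiality and equivalences of integrable systems. \emph{Bull. Lond. Math. Soc.} 57, 2025.

\bibitem[Bur15]{Bur} A.~Buryak. Double ramification cycles and integrable hierarchies. \emph{Comm. Math. Phys.} 336, 2015.

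\bibitem[BuR16]{BuR} A.~Buryak and P.~Rossi. Double ramification cycles and quantum integrable systems. \emph{Lett. Math. Phys.} 106, 2016.

\bibitem[BSSZ15]{BSSZ} A.~Buryak, S.~Shadrin, L.~Spitz and D.~Zvonkine. Integrals of $\psi$-classes over double ramification cycles. \emph{Amer. J. Math.} 137, 2015.

\bibitem[CSS21]{CSS} M.~Costantini, A.~Sauvaget and J.~Schmitt. Integrals of $\psi$-classes on twisted double ramification cycles and spaces of differentials. arXiv:2112.04238.

\bibitem[EGH00]{EGH} Y.~Eliashberg, A.~Givental and H.~Hofer. Introduction to symplectic field theory. \emph{Geom. Funct. Anal.}, Special Volume, Part II, 2000.

\bibitem[FP18]{FP} G.~Farkas and R.~Pandharipande. The moduli space of twisted canonical divisors. With an appendix by F.~Janda, R.~Pandharipande, A.~Pixton and D.~Zvonkine. \emph{J. Inst. Math. Jussieu} 17, 2018.

\bibitem[Hai13]{Hain} R.~Hain. Normal functions and the geometry of moduli spaces of curves. In \emph{Handbook of Moduli, Vol.~I}. International Press, 2013.

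\bibitem[HS21]{HS} D.~Holmes and J.~Schmitt. Infinitesimal structure of the pluricanonical double ramification locus. \emph{Compos. Math.} 157, 2021.

\bibitem[JPPZ17]{JPPZ} F.~Janda, R.~Pandharipande, A.~Pixton and D.~Zvonkine. Double ramification cycles on the moduli spaces of curves. \emph{Publ. Math. IH\'ES} 125, 2017.

\bibitem[Kac98]{Kac} V.~Kac. \emph{Vertex algebras for beginners}. Second edition, American Mathematical Society, 1998.

\bibitem[PPZ19]{PPZ} R.~Pandharipande, A.~Pixton and D.~Zvonkine. Tautological relations via $r$-spin structures. \emph{J. Algebraic Geom.} 28, 2019.

\bibitem[Pix23]{Pix} A.~Pixton. DR cycle polynomiality and related results. Preprint, 2023.

\bibitem[Sch18]{Sch} J.~Schmitt. Dimension theory of the moduli space of twisted $k$-differentials. \emph{Doc. Math.} 23, 2018.

\bibitem[SW85]{SW} G.~Segal and G.~Wilson. Loop groups and equations of KdV type. \emph{Publ. Math. IH\'ES} 61, 1985.

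\bibitem[Spe24]{Spe} P.~Spelier. Polynomiality of the double ramification cycle. Preprint, 2024.

\end{thebibliography}

\end{document}
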